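# From trees to distances: the metric of collapsed branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merging the individuals of a continuous-time branching process in consecutive groups of $m\ge2$ produces a growing multigraph. This construction, due to Garavaglia and van der Hofstad, covers preferential attachment with aging, and a variant covers nonlinear attachment and fitness. We determine graph distances in these models when the birth rate is a general random function of degree and age. In the graph with $n$ vertices, the distance between typical vertices of index about $n^x$ and $n^y$ is $(d(x,y)+o(1))\log n$, where $d$ is computed from the first two moment measures of the birth process. The diameter is $(\max\{d(1,1),d(0,1)\}+o(1))\log n$. It agrees to first order with the typical distance when aging is absent or subexponential, while exponential aging can separate the two through a phase transition. We also find the percolation threshold. Sharp logarithmic constants were previously known for typical distances and the diameter under affine attachment.

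## 1. Introduction and main results

### 1.1 The model

This paper determines the large-scale metric structure of collapsed branching processes (CBPs). They were introduced in [13], where their degree distribution was found and the question was raised which further properties the graph inherits from the branching process. We use a slightly wider definition, which also contains the nonlinear and fitness models left open there.

A *rate function* is a map $F:\mathbb N_0\times[0,\infty)\to[0,\infty)$ that is càdlàg in its second variable. Given a random rate function $F$, its *birth process* $\xi$ starts at $0$ and jumps from $k$ to $k+1$ at rate $F(k,t)$ at age $t$.

**Definition 1.1 (Collapsed branching process).** Fix $m\ge2$, $i_0\in[m]$ and random rate functions $F^{(1)},\dots,F^{(m)}$. Start with $i_0$ individuals at time $0$, number individuals in order of birth, and write $(v,j)=m(v-1)+j$. Individual $(v,j)$ has children according to an independent birth process with rate function distributed as $F^{(j)}$. The individuals $(v,1),\dots,(v,m)$ form *vertex* $v$. The multigraph $\mathcal G_n$ on $[n]$ has one undirected edge for each non-initial individual $i\le mn$, joining the vertex of $i$ to the vertex of its parent.

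Two cases are of main interest.

* **(I)** All $F^{(j)}$ have the law of one rate function $F$, and $i_0=1$. This is the CBP of [13].
* **(II)** $F^{(1)}=\dots=F^{(m-1)}=0$, $F^{(m)}=F$ and $i_0=m$. Each new vertex sends $m$ edges, one after another, to older vertices. A vertex of in-degree $k$ and age $t$ is chosen with probability proportional to its own $F(k,t)$. This is the general preferential attachment model (PAM), in which fitness enters through the randomness of $F$.

Let $X_1<X_2<\cdots$ be the points of the superposition $\Xi$ of $m$ independent birth processes with rate functions $F^{(1)},\dots,F^{(m)}$. We assume that there is a *Malthusian parameter* $\alpha>0$, defined by
$$\mathbb E\sum_k e^{-\alpha X_k}=m .$$
We also assume that the event $\mathcal S$ that infinitely many individuals are born has positive probability. This is automatic in case (I). It is automatic in case (II) as well, where $\mathcal S$ says that a random walk with positive drift stays nonnegative. Convergence in probability, and "with high probability" (whp), refer to $\mathbb P(\cdot\mid\mathcal S)$.

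### 1.2 Results

For $\theta\in\mathbb R$ define
$$A(\theta)=\mathbb E\sum_k e^{-\alpha\theta X_k},\qquad B(\theta)=\mathbb E\sum_{k\ne l}e^{-\alpha\theta X_k-\alpha(1-\theta)X_l}.$$
Let $\nu(\theta)$ be the largest eigenvalue of
$$\begin{pmatrix}A(\theta)&(m-1)/m\\ B(\theta)&A(1-\theta)\end{pmatrix},\tag{1.1}$$
with $\nu(\theta)=\infty$ if an entry is infinite. Then $\nu(\theta)=\nu(1-\theta)$. Since $A(\theta)+A(1-\theta)\ge2A(\frac12)$ and $B(\theta)\ge B(\frac12)$, the minimum of this function is
$$\nu:=\nu(\tfrac12)=A(\tfrac12)+\sqrt{\tfrac{m-1}{m}B(\tfrac12)}>m .$$
Note that $\nu<\infty$ if and only if $\sum_ke^{-\alpha X_k/2}$ has a finite second moment.

Let $X_*\in(0,\infty]$ be the supremum of the support of $\mathbb E\Xi$. With the convention $c/\infty=0$, put
$$d(x,y)=\max\Big\{\sup_{\theta\in\mathbb R}\frac{\theta x+(1-\theta)y}{\log\nu(\theta)},\ \frac{|x-y|}{\alpha X_*}\Big\}.\tag{1.2}$$

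We need a moment assumption and a regularity assumption, stated as Conditions 2.1 and 2.2 below. The first is automatic when $\nu<\infty$, and the second is void when $\nu=\infty$.

**Theorem 1.2 (Distances and diameter).** *Assume Conditions 2.1 and 2.2.*

1. *Let $x,y\in[0,1]$, and let $u_n,v_n$ be independent and uniform on $[\lceil n^x\rceil]$ and $[\lceil n^y\rceil]$. Then*
$$\frac{\operatorname{dist}_{\mathcal G_n}(u_n,v_n)}{\log n}\xrightarrow{\ \mathbb P\ }d(x,y).$$
*In particular, the typical distance is $(1/\log\nu+o_{\mathbb P}(1))\log n$.*
2. *The diameter satisfies*
$$\frac{\operatorname{diam}\mathcal G_n}{\log n}\xrightarrow{\ \mathbb P\ }\max\Big\{\frac1{\log\nu},\,d(0,1)\Big\}.$$

If $A(\theta)=\infty$ for all $\theta<0$, then $X_*=\infty$ and only $\theta\in[0,1]$ contributes to (1.2). Hence
$$A(\theta)=\infty\text{ for all }\theta<0\quad\Longrightarrow\quad \frac{\operatorname{diam}\mathcal G_n}{\log n}\xrightarrow{\ \mathbb P\ }\frac1{\log\nu}.\tag{1.3}$$

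The same proof locates the percolation threshold.

**Theorem 1.3 (Percolation).** *Assume Conditions 2.1 and 2.2, and retain each edge of $\mathcal G_n$ independently with probability $\pi$. If $\pi<1/\nu$, the largest component has size $o_{\mathbb P}(n)$. If $\pi>1/\nu$, there is $c>0$ such that whp it has size at least $cn$.*

So typical distances are $o(\log n)$ exactly when the graph is robust under percolation. Both happen exactly when $\mathbb E(\sum_ke^{-\alpha X_k/2})^2=\infty$.

### 1.3 Applications to PAMs

An *aging function* is a deterministic, bounded, càdlàg function $g\ge0$ that is eventually nonincreasing and not identically zero. The choice $g\equiv1$ is allowed. Put $G(t)=\int_0^tg$.

**Corollary 1.4 (Nonlinear attachment with aging).** *In case (I) or (II), let $F(k,t)=f(k)g(t)$, where $f$ is random and nondecreasing, with increments bounded by a constant. Then Condition 2.2 holds. If Condition 2.1 holds and $\int e^{ct}g(t)dt=\infty$ for all $c>0$, then the diameter and the typical distance are both $(1/\log\nu+o_{\mathbb P}(1))\log n$.*

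*In case (II), with $g\equiv1$ and such an $f$ deterministic, positive and $o(k)$, all assumptions hold, $\nu<\infty$, and*
$$A(\theta)=\sum_{k\ge1}\prod_{i<k}\frac{f(i)}{\alpha\theta+f(i)}\quad(\theta>0),\qquad B(\tfrac12)=2\sum_{1\le k<l}\ \prod_{i<k}\frac{f(i)}{\alpha+f(i)}\prod_{k\le i<l}\frac{f(i)}{\alpha/2+f(i)} .$$

**Corollary 1.5 (Additive fitness).** *In case (II), let $F(k,t)=k+Q$, where $Q>0$ is random with $\mathbb EQ^p<\infty$ for some $p>1$. The diameter and the typical distance are both $(1/\log\nu+o_{\mathbb P}(1))\log n$. If $\mathbb EQ>m$ and $\mathbb EQ^2<\infty$, then*
$$\nu=2\,\frac{m\,\mathbb EQ+\sqrt{m(m-1)\,\mathbb E[Q(Q+1)]}}{\mathbb EQ-m}.$$
*Otherwise $\nu=\infty$.*

Typical distances under additive fitness are listed as an open problem in [16]. For constant $Q=m+\delta$ with $\delta>0$, Corollary 1.5 gives the theorems of [16] and [12], up to the convention for the first vertex.

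The next model is the graph version of the citation network of [14].

**Corollary 1.6 (Aging and exponential fitness).** *In case (II), let $F(k,t)=Y(k+Q)g(t)$. Here $Q>0$ is constant, $Y$ is exponential with rate $\vartheta$, and $g$ is positive on $(0,\infty)$. Assume $G(\infty)<\vartheta$ and $QG(\infty)>m(\vartheta-G(\infty))$.*

1. *If $\vartheta>2G(\infty)$, then Theorems 1.2 and 1.3 hold with $\nu<\infty$.*
2. *If $\vartheta<2G(\infty)$, then the diameter is $o_{\mathbb P}(\log n)$ and the percolation threshold is $0$.*

**Corollary 1.7 (A phase transition for the diameter).** *In case (II), let $F(k,t)=m(1+b)e^{-bt}$ with $b\ge0$, so that $\alpha=1$. There is $b_c(m)\in(0,\infty)$ such that the ratio of the diameter to the typical distance converges in probability to $1$ if $b\le b_c(m)$, and to a constant larger than $1$ if $b>b_c(m)$.*

For $b>b_c(m)$, the diameter is realized, to first order, between the first vertex and a typical one. Numerically, $b_c(2)\approx0.89$.

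### 1.4 Discussion and open problems

**Earlier work.** Banerjee, Deka and Olvera-Cravioto [1] found the local limit of in-components in CBPs, also for random out-degrees. An embedding of nonlinear PAMs in the spirit of (II) appears in [2]. For affine PAMs, distances with $\delta\le0$ are treated in [5, 6, 7]. For $\delta>0$, the order $\log n$ was found in [10]. The constant is due to van der Hofstad and Zhu [16] for typical distances, and to Du, Gong, Li and Zhu [12] for the diameter. The percolation threshold is due to Hazra, van der Hofstad and Ray [15]; see [19] for uniform attachment. The proofs in [12, 15, 16] rest on the Pólya urn representation of [3], which is special to affine attachment.

**Borrowed ideas and new ones.** Lower bounds by path counting are standard in this area [10, 16]. Branching random walks in logarithmic time, with operators analogous to (1.1), appear in [8] and [15]. Our exponential tilting is the classical one of [4], and directed distances in the uniform model were found in [9]. As in [12], we reach the diameter by finding polylogarithmic sets near every vertex. Section 3 adapts the renewal approach to branching processes [18].

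Two tools replace the urn. Lemma 4.1 bounds the probability of a path by inserting births into the process. Lemma 5.1 shows that all but a small fraction of the edges form, conditionally, independent uniform matchings.

**Open problems.** We expect that Condition 2.2 can be removed. When $\nu=\infty$, we do not identify the order of the typical distance. Random out-degrees are not treated, and we expect vertices of out-degree one to add a further term to the diameter.

## 2. Overview of the proof of Theorem 1.2

A change of the time unit does not affect $\mathcal G_n$. Except in Section 6, **we assume $\alpha=1$**.

### 2.1 Construction and conditions

The *noise* of individual $i$ consists of its rate function $F_i$ and an independent unit-rate Poisson process $\Pi_i$ on $\mathbb R\times(0,\infty)\times\mathbb N_0$. An atom $(t,z,k)$ with $t>0$ produces a child at age $t$ if $\xi_i(t-)=k$ and $z\le F_i(k,t)$. Different individuals have independent noises.

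The birth time $\tau_i\in[0,\infty]$ of individual $i$ is a function of the noises of individuals $1,\dots,i-1$. Non-initial births almost surely occur at distinct times. Let $N(t)=\#\{i:\tau_i\le t\}$, and let $\sigma(v)=\tau_{(v,1)}$ be the birth time of vertex $v$.

The *weight* of $i$ at age $t>0$ is $\lambda_i(t)=F_i(\xi_i(t-),t)$. It is $0$ for $t\le0$. For $t>s$, let $\lambda_i^s(t)$ be the weight computed from the same noise when one extra birth is forced at age $s$; after an explosion it is set to $0$. Using individuals $1,\dots,m$, define for $\varepsilon\ge0$ and real $s\le t$
$$\rho_1^\varepsilon(t)=\sum_{j}\mathbb E\sup\lambda_j(t'),$$
$$\rho_2^\varepsilon(s,t)=\rho_2^\varepsilon(t,s)=\sum_j\mathbb E\sup_{s'<t'}\lambda_j(s')\lambda_j^{s'}(t')+\sum_{j\ne j'}\mathbb E\sup\lambda_j(s')\;\mathbb E\sup\lambda_{j'}(t').$$
All suprema run over $|s'-s|\le\varepsilon$ and $|t'-t|\le\varepsilon$. Put
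$$A^\varepsilon(\theta)=\int_{\mathbb R} e^{-\theta t}\rho_1^\varepsilon(t)\,dt,\qquad B^\varepsilon(\theta)=\int_{\mathbb R^2} e^{-\theta s-(1-\theta)t}\rho_2^\varepsilon(s,t)\,ds\,dt .$$

We use the multivariate Mecke equation [17, Theorem 4.4]. It says that the expected sum of a function over $k$-tuples of distinct atoms equals the integral over $k$ points of its expectation with these points added. It gives $A^0=A$ and $B^0=B$.

Call $\theta$ *admissible* if $A^\varepsilon(\theta)$, $A^\varepsilon(1-\theta)$ and $B^\varepsilon(\theta)$ are finite for some $\varepsilon>0$. For almost all $s<t$, the functions under the suprema are almost surely continuous at $(s,t)$, because moving the forced birth slightly does not change the later trajectory. By dominated convergence, for admissible $\theta$,
$$\big(A^\varepsilon(\theta),A^\varepsilon(1-\theta),B^\varepsilon(\theta)\big)\to\big(A(\theta),A(1-\theta),B(\theta)\big)\qquad(\varepsilon\downarrow0).\tag{2.1}$$

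**Condition 2.1 (Moment).** There are $\gamma\in(0,\alpha)$ and $p>1$ with $\mathbb E(\sum_ke^{-\gamma X_k})^p<\infty$.

**Condition 2.2 (Regularity).** The admissible $\theta$ are dense in the interval $\{\theta:\nu(\theta)<\infty\}$.

If $\nu<\infty$, then Condition 2.1 holds with $\gamma=\alpha/2$ and $p=2$. If some $\theta$ is admissible, then so is $\frac12$, by convexity and symmetry. Condition 2.2 is used only for lower bounds on distances and for subcritical percolation. We assume Condition 2.1 throughout.

### 2.2 Structure of the proof

The proof has three parts. The first is a law of large numbers. It needs a proof because, outside case (I), the population is not a branching process. Write $Z_C(t)=\sum_i\min\{\lambda_i(t-\tau_i),C\}$.

**Proposition 2.3 (Growth).** *For every $\beta>1$, $U(\beta):=\mathbb E\sum_ie^{-\beta\tau_i}<\infty$. Almost surely on $\mathcal S$,*
$$e^{-t}N(t)\to W\in(0,\infty),\qquad \lim_{C\to\infty}\liminf_{t\to\infty}\frac{Z_C(t)}{N(t)}\ge1,$$
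*and the second bound holds with deterministic estimates in $C$. In particular, $\tau_i-\log i$ converges.*

The second part counts paths. Let $n_*=\lceil(\log n)^2\rceil$ and $O=[n_*]$. Let $\mathcal P_k(u,v)$ be the number of self-avoiding paths of length $k$ from $u$ to $v$ in $\mathcal G_n$ that avoid $O$, except possibly at $v$.

**Proposition 2.4 (Path counts).** *Let $\theta$ be admissible, $\nu'>\nu(\theta)$ and $\kappa>0$. There are events $\mathcal E_n$ with $\mathbb P(\mathcal S\setminus\mathcal E_n)\to0$ and a constant $C$ such that, for large $n$, $1\le k\le\kappa\log n$ and $u\notin O$,*
$$\mathbb E[\mathcal P_k(u,v);\mathcal E_n]\le\begin{cases}C\,\nu'^k\,u^{-\theta}v^{-(1-\theta)},&v\notin O,\\ (\log n)^C\,\nu'^k\,u^{-\theta},&v\in O.\end{cases}$$

The third part constructs paths.

**Proposition 2.5 (Short paths).** *For every $\delta_0>0$, whp,*
$$\operatorname{dist}(u_n,v_n)\le(d(x,y)+\delta_0)\log n,\qquad \operatorname{diam}\mathcal G_n\le\big(\max\{d(1,1),d(0,1)\}+\delta_0\big)\log n.$$

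*Proof of Theorem 1.2.* Only the lower bound in part 1 remains, since it implies the lower bound in part 2. Let $d^\circ(x,y)$ be the supremum in (1.2). Being built from Laplace transforms, $\nu(\cdot)$ is continuous on the interval where it is finite. By Condition 2.2, we may therefore restrict a positive supremum to admissible $\theta$.

Let $x,y>0$ and $0<\kappa<d^\circ(x,y)$. Choose an admissible $\theta$ and $\nu'>\nu(\theta)$ with $\kappa\log\nu'<\theta x+(1-\theta)y$. By Proposition 2.4, whp no path of length at most $\kappa\log n$ joins $u_n$ to $v_n$ while avoiding $O$. In the same way, whp,
$$\operatorname{dist}(u_n,O)\ge(d^\circ(x,0)-o(1))\log n,\qquad \operatorname{dist}(v_n,O)\ge(d^\circ(y,0)-o(1))\log n .$$
Since $d^\circ(x,y)\le d^\circ(x,0)+d^\circ(y,0)$, paths through $O$ are not shorter either. The last display also covers $x=0$ or $y=0$.

For the second term in (1.2), consider an edge with older endpoint $w$. The birth times of its endpoints differ by at most $X_*+\tau_{(w,m)}-\tau_{(w,1)}$. By Proposition 2.3,
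$$\tau_{(w,m)}-\tau_{(w,1)}\to0\qquad(w\to\infty).\tag{2.2}$$
So a self-avoiding path of length $k=O(\log n)$ spans a time of at most $kX_*+o(\log n)$. Finally, $|\sigma(u_n)-\sigma(v_n)|=(|x-y|+o_{\mathbb P}(1))\log n$. ∎

## 3. Preliminaries on birth times: proof of Proposition 2.3

If $c_1\ge c_2\ge\dots\ge0$ is summable, then for each $j\in[m]$,
$$\Big|\sum_{i\equiv j\ (\mathrm{mod}\ m)}c_i-\frac1m\sum_ic_i\Big|\le c_1.\tag{3.1}$$
Write $\hat\xi_i(\beta)=\int e^{-\beta t}\xi_i(dt)$. Decreasing $p$ if necessary, assume $p\le2$ and $p\gamma<1$.

**First moment.** Let $\beta>1$. Parents precede their children, so
$$\sum_{i\le n}e^{-\beta\tau_i}\le m+\sum_{i\le n}e^{-\beta\tau_i}\hat\xi_i(\beta).$$
Let $U_n$ be the expectation of the left side. Since $\xi_i$ is independent of $\tau_i$, (3.1) gives $U_n\le m+A(\beta)(U_n/m+1)$. As $A(\beta)<m$, we get $U(\beta)<\infty$. In particular, there is no explosion.

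**Convergence.** Let $\mu_i(t)=\mathbb E\xi_i(t)$ and $\mu=(\mu_1+\dots+\mu_m)/m$. We have $N(t)=i_0+\sum_i\xi_i(t-\tau_i)$. By (3.1), for $t\ge0$,
$$N(t)=\int_0^tN(t-s)\,\mu(ds)+R(t),\qquad R(t)=\sum_i(\xi_i-\mu_i)(t-\tau_i)+O(e^{\gamma t}).$$
The summands are martingale differences in $i$, and $\xi_i(t)\le e^{\gamma t}\hat\xi_i(\gamma)$. Take $\beta\in(1,p)$. By the von Bahr–Esseen inequality, the $p$-th absolute moment of the sum is at most
$$C\,\mathbb E\sum_{i:\tau_i\le t}e^{p\gamma(t-\tau_i)}\le C\,U(\beta)e^{\beta t}.$$
As $\beta/p<1$, there is $c>0$ such that, almost surely,
$$\int_0^\infty e^{-(1-c)t}|R(t)|\,dt<\infty.\tag{3.2}$$

Put $\bar N(t)=e^{-t}N(t)$, $\bar R(t)=e^{-t}R(t)$ and $\bar\mu(ds)=e^{-s}\mu(ds)$. Then $\bar N=\bar N*\bar\mu+\bar R$, where $\bar\mu$ is an absolutely continuous probability measure with finite mean. The convolution of an integrable function with $\mathbf 1_{[0,\delta]}$ is directly Riemann integrable. So the key renewal theorem [11, Section XI.1] gives, for every $\delta>0$,
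$$\frac1\delta\int_{t-\delta}^t\bar N(s)\,ds\to W:=\frac{\int_0^\infty\bar R(s)\,ds}{\int_0^\infty s\,\bar\mu(ds)} .$$
Since $N$ is monotone, letting $\delta\downarrow0$ gives $\bar N(t)\to W$.

**Positivity.** Integrating the renewal equation gives
$$\int_0^t\bar N(t-s)\,\bar\mu((s,\infty))\,ds=\int_0^t\bar R(s)\,ds.$$
If $W=0$, the right side is $O(e^{-ct})$ by (3.2). Then $N(t)=O(e^{(1-c)t})$, and so $\sum_ie^{-\beta\tau_i}<\infty$ for a fixed $\beta\in(\gamma,1)$.

We show that this is impossible on $\mathcal S$. Since $A(\beta)>m$, the partial sums of $\hat\xi_i(\beta)-1$ tend to $+\infty$ almost surely. Let $n$ be the last index at which they are minimal. All sums $\sum_{n<i\le n'}(\hat\xi_i(\beta)-1)$ are then at least some $\chi>0$. Summation by parts gives
$$\sum_{i>n}e^{-\beta\tau_i}\hat\xi_i(\beta)\ge\chi e^{-\beta\tau_{n+1}}+\sum_{i>n}e^{-\beta\tau_i}.$$
But children of individuals $i>n$ have index larger than $n$, so the left side is at most $\sum_{i>n}e^{-\beta\tau_i}$. This is a contradiction.

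**Weights.** Fix $\delta>0$ and $l\ge0$. The individuals with age in $(l\delta,(l+1)\delta]$ at time $t$ form an interval of indices. Its endpoints are asymptotic to $e^{-(l+1)\delta}N(t)$ and $e^{-l\delta}N(t)$. The strong law of large numbers gives
$$\liminf_{t\to\infty}\frac{Z_C(t)}{N(t)}\ge\sum_{l\ge0}\big(e^{-l\delta}-e^{-(l+1)\delta}\big)\frac1m\sum_{j=1}^m\mathbb E\inf_{s\in[l\delta,(l+1)\delta]}\min\{\lambda_j(s),C\}.$$
Let $\delta\downarrow0$ and then $C\to\infty$. By Fatou's lemma, the lower limit of the right side is at least $A(1)/m=1$. ∎

## 4. First moment method: proof of Proposition 2.4

### 4.1 Inserting births

**Lemma 4.1 (Insertion).** *Fix non-initial individuals $i_1<\dots<i_k$ and individuals $w_e<i_e$, none occurring more than twice among $w_1,\dots,w_k$. Fix intervals $I_e$ and numbers $z_e>0$. Let $\mathcal B$ be the event that, for every $e$,*

* *$i_e$ is a child of $w_e$, born when the age of $w_e$ lies in $I_e$;*
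* *at that moment, the individuals outside $\{w_1,\dots,w_k\}$ have total weight at least $z_e$.*

*Then*
$$\mathbb P(\mathcal B)\le\prod_ez_e^{-1}\prod_{w\in\{w_1,\dots,w_k\}}\mathbb E\Lambda_w.$$
*Here $\Lambda_w=\sup_{s\in I_e}\lambda_w(s)$ if $w=w_e$ occurs once. If $w=w_e=w_{e'}$ with $e<e'$, then $\Lambda_w$ is the supremum of $\lambda_w(s)\lambda^s_w(t)$ over $s\in I_e$, $t\in I_{e'}$, $s<t$.*

*Proof.* Apply the Mecke equation to the $k$ atoms that produce $i_1,\dots,i_k$. Adding such an atom at age $s_e$ forces a birth. Integration over its other two coordinates gives the weight of $w_e$ at that age. The product of these weights is at most $\prod_w\Lambda_w$.

On $\mathcal B$, the birth time of $w_e$ is not affected by the forced births numbered $e$ or higher. By successive translations, we may thus replace the ages $s_e$ by absolute times $t_1<\dots<t_k$. In the process with births forced at these times, let $\tilde N$ be the population size. Let $\tilde Z$ be the total weight outside $\{w_1,\dots,w_k\}$. Then
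$$\mathbb P(\mathcal B)\le\prod_ez_e^{-1}\ \mathbb E\Big[\prod_w\Lambda_w\int_{0<t_1<\dots<t_k}\prod_e\mathbf 1\{\tilde N(t_e-)=i_e-1\}\,\tilde Z(t_e)\,dt\Big].$$

Condition on the whole noise of $w_1,\dots,w_k$. This fixes every $\Lambda_w$, and $\tilde Z$ is still the intensity of births to the other individuals. The $e$-th factor of the integrand involves only the forced births before $t_e$.

Fix $t_1,\dots,t_{k-1}$ and the history up to $t_{k-1}$. The conditional expectation of the integral over $t_k$ is the expected number of births to the other individuals, after $t_{k-1}$, that receive the index $i_k$. This is at most $1$. Integrating out $t_{k-1},\dots,t_1$ in the same way completes the proof. ∎

### 4.2 Summing over paths

Fix $\varepsilon>0$. Let $\mathcal E_n$ be the event that

* $|\tau_i-\tau_{i'}-\log(i/i')|\le\varepsilon$ for all $i,i'>mn_*$;
* $|\tau_i-\log i|\le\log\log n$ for all $i$;
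* $Z_C(\tau_i)\ge e^{-\varepsilon}i$ for all $i>mn_*$.

By Proposition 2.3, $\mathbb P(\mathcal S\setminus\mathcal E_n)\to0$ if $C$ is large.

A path is specified by its vertices $u=v_0,\dots,v_k=v$ and, for each edge, a child in the younger endpoint and a parent in the older one. Suppose first that $v\notin O$, and work on $\mathcal E_n$. For an edge with endpoints $w>w'$, the age of the parent is within $2\varepsilon$ of $\log(w/w')$. Removing the at most $k$ parents lowers $Z_C$ by at most $Ck=o(n_*)$. So Lemma 4.1 applies with $z_e=e^{-2\varepsilon}mw$.

We pass to logarithmic coordinates. Put $x_0=\log u$. For $0<h<k$, replace the sum over $v_h$ by an integral against $e^{x_h}dx_h$, letting $v_h$ correspond to $[\log v_h,\log(v_h+1))$. Average $x_k$ over $[\log v,\log v+\varepsilon]$.

Call step $h$ *forward* if $v_h>v_{h-1}$, and *backward* otherwise. Let $\Delta_h$ be the coordinate of its younger endpoint minus that of its older endpoint. The age of the parent is within $3\varepsilon$ of $\Delta_h$. Moreover $1/z_e\le e^{3\varepsilon-x}/m$, where $x$ is the coordinate of the younger endpoint.

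Let $\Sigma_{\rm f}$ and $\Sigma_{\rm b}$ be the sums of $\Delta_h$ over forward and backward steps. The coordinates of the younger endpoints add up to $x_1+\dots+x_k+\Sigma_{\rm b}$, and $x_k-x_0=\Sigma_{\rm f}-\Sigma_{\rm b}$. Hence the factors $e^{x_h}$ and $e^{-x}$ combine to
$$e^{-x_k-\Sigma_{\rm b}}=e^{-\theta x_0-(1-\theta)x_k}\;e^{-\theta\Sigma_{\rm f}-(1-\theta)\Sigma_{\rm b}}.\tag{4.1}$$
The first factor on the right is at most $Cu^{-\theta}v^{-(1-\theta)}$.

Now sum over the choices of children and parents, and integrate each $\Delta_h$ over all of $\mathbb R$. Attach each factor $1/m$ to the younger endpoint of its edge, and the integral over $\Delta_h$ to the older one. An interior vertex contributes as follows.

| step before, step after | contribution |
|---|---|
| forward, forward | $A^{3\varepsilon}(\theta)$ |
| forward, backward | $m(m-1)/m^2$ |
| backward, forward | $B^{3\varepsilon}(\theta)$ |
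| backward, backward | $A^{3\varepsilon}(1-\theta)$ |

The two ends contribute bounded factors. Let $\mathbf M_\varepsilon$ be the $2\times2$ matrix with these four entries. Summing over the directions of the steps gives
$$\mathbb E[\mathcal P_k(u,v);\mathcal E_n]\le C_\varepsilon\,u^{-\theta}v^{-(1-\theta)}\,e^{3\varepsilon k}\,\|\mathbf M_\varepsilon^{k-1}\|.$$
By (2.1), $\mathbf M_\varepsilon$ tends to the matrix (1.1). For small $\varepsilon$, this proves the first bound.

If $v\in O$, only the last edge changes. On $\mathcal E_n$, the age of its parent is within $5\log\log n$ of $\log v_{k-1}$. The expected supremum of the weight over this range, summed over the individuals of $v$, is at most
$$\varepsilon^{-1}\int_{|x_k|\le6\log\log n}\rho_1^{3\varepsilon}(x_{k-1}-x_k)\,dx_k.$$
The same computation applies, now with $e^{-(1-\theta)x_k}\le(\log n)^C$ in (4.1). ∎

## 5. Uniform matchings: proof of Proposition 2.5

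### 5.1 Regular vertices

Fix a *mesh* $(T,K,D,\varepsilon)$ with $L=T/\varepsilon\in\mathbb N$. An individual has *level* $h$ if it is born in the window $[h\varepsilon,(h+1)\varepsilon)$. A vertex has the level of its first individual.

Shift the time coordinate of $\Pi_i$ so that it is measured from the start of the window in which $i$ is born. No shift is made if $\tau_i=\infty$. The shift depends only on earlier noises, so the shifted noises are again independent, with the same laws.

A shifted atom $(t,z,k)$ is *relevant* if $0\le t<T$, $z\le D$ and $k\le K$. Its *lag* is $\lfloor t/\varepsilon\rfloor$. A vertex is *regular* if each of its individuals satisfies the following.

1. $F(k,s)\le D$ for all $k\le K$ and $s\le T$.
2. The relevant atoms have distinct, nonzero lags.
3. For each relevant atom $(t,z,k)$ of lag $l$, the inequality $z\le F(k,s)$ holds for all or for none of the $s\in[(l-1)\varepsilon,(l+1)\varepsilon]$.
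4. The relevant atoms, used in order of their lags, produce at most $K$ children.

A birth of lag less than $L$ from a regular vertex is called *regular*. The *type* of a regular vertex is $a=(a_1,\dots,a_{L-1})$, where $a_l$ counts its births of lag $l$.

Regularity and the lags of the regular births depend only on the rate functions and on the triples (lag, $z$, $k$) of the relevant atoms. They do not depend on where in their windows the atoms lie, or where the individuals are born. Let $P_a$ be the probability that a vertex is regular of type $a$. There are finitely many types.

Each regular birth consists of two *half-edges*. The *stub* is the pair (parent, window), and the *slot* is the child. Both have the level of the child. Let $\mathcal H$ be generated by all birth times, the regular vertices with their types, the sets of stubs and of slots, and the parents of all individuals that are not slots.

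**Lemma 5.1 (Matchings).** *Given $\mathcal H$, the bijections between the stubs and the slots of each level are uniform, and independent for different levels.*

*Proof.* Sample all the shifted noises, except for the positions within their windows of the atoms that give regular births. These positions are independent and uniform.

Now build the process window by window. Since lags are nonzero, the stubs of level $h$ are known at the start of window $h$. Generate their times by drawing uniform order statistics and assigning them to the stubs by an independent uniform bijection.

This bijection influences nothing else. An individual that owns a stub has exactly one child in the window, wherever that birth falls. Its later behaviour depends on this birth only through its number of children. All other individuals, including those born in the window, behave according to their birth times and the noises attached to their indices. By induction on $h$, everything in $\mathcal H$ is a function of the sampled noise and the order statistics. ∎

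Define
$$A_r(\theta)=\sum_{a,l}P_aa_le^{-\theta\varepsilon l},\qquad B_r(\theta)=\sum_{a,l,l'}P_aa_l(a_{l'}-\mathbf 1_{l=l'})e^{-(1-\theta)\varepsilon l-\theta\varepsilon l'} .$$
The index $r$ refers to a sequence of meshes along which $T\to\infty$, $\varepsilon\to0$ and $P:=\sum_aP_a\to1$. Such a sequence exists: given $T$, take $K$ large, then $D$ large, then $\varepsilon$ small. For property 3, note that almost surely each relevant atom lies at a continuity point of $F(k,\cdot)$ and off its graph.

We may compute $A_r$ and $B_r$ with zero shifts. The type of a regular vertex is then the histogram of $\Xi$ on $[0,T)$. Hence $e^{-\varepsilon}A_r(1)<m$. By Fatou's lemma, whenever $\theta_r\to\theta$,
$$\liminf A_r(\theta_r)\ge A(\theta),\qquad\liminf B_r(\theta_r)\ge B(\theta).\tag{5.1}$$
So $\eta:=1-e^{-\varepsilon}A_r(1)/m$ is positive and tends to $0$. Put $q=1-2m\eta$. We always take $r$ large.

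### 5.2 The reference walk

We explore the graph given $\mathcal H$, by revealing partners of half-edges. Every vertex met in the exploration is *visited*. A vertex is *sound* if it is regular and its $m$ individuals are slots of one level. By Proposition 2.3, the number of vertices of level $h$ is asymptotic to
$$V_h=W(e^\varepsilon-1)e^{\varepsilon h}/m.$$

**Lemma 5.2 (One step).** *There is $c_0>0$ such that, almost surely on $\mathcal S$, the following holds for all large $h$. Suppose that at most $c_0V_h$ vertices with level in $[h-L,h]$ have been visited. Reveal the partner of an unrevealed half-edge of level $h$.*

1. *For a stub, the partner belongs to an unvisited sound vertex of type $a$ with conditional probability at least $qP_a$.*
2. *For a slot, the partner belongs to an unvisited sound vertex of type $a$ and level $h-l$ with conditional probability at least $qP_aa_le^{-\varepsilon l}/m$.*

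*Proof.* By the strong law, the number of stubs of level $h$, and hence of slots, is asymptotic to $A_r(1)V_h\ge m(1-\eta)V_h$. It is at most $(m+o(1))V_h$. So all but $(m\eta+o(1))V_h$ vertices of level $h$ consist of slots of level $h$.

Let $E_v$ be the event that $v$ consists of slots of one level in the modified process where the vertices $v,v+1,\dots$ have no children. This event is determined by the noises of earlier vertices. It occurs whenever $v$ actually consists of slots of one level. Conversely, if $E_v$ occurs and $v$ is regular, then $v$ is sound, since its individuals have no children in their own window.

The strong law for bounded martingale differences gives
$$\sum_{v\le n}\mathbf 1_{E_v}\big(\mathbf 1\{v\text{ is regular of type }a\}-P_a\big)=o(n).$$
Thus level $h$ has at least $(1-m\eta-o(1))P_aV_h$ sound vertices of type $a$. Now apply Lemma 5.1, using $V_{h-l}=e^{-\varepsilon l}V_h$ and the finiteness of the set of types. ∎

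The *reference walk* is a branching random walk on the levels, whose particles are stubs and slots. A particle selects a vertex with exactly the probabilities in Lemma 5.2, and otherwise dies. Its offspring are the other half-edges of the selected vertex. Weight an offspring displaced by $\Delta$ levels by $e^{-\theta\varepsilon\Delta}$. The mean matrix, in the order (stub, slot), is
$$q\begin{pmatrix}A_r(\theta)&(m-1)P\\ B_r(\theta)/m&A_r(1-\theta)\end{pmatrix}.$$
Its entries are positive. Its largest eigenvalue $\nu_r(\theta)$ is smooth and symmetric about $\frac12$. Put
$$d_r(x,y)=\sup_\theta\frac{\theta x+(1-\theta)y}{\log\nu_r(\theta)}.$$

**Lemma 5.3 (Refining the mesh).** *For large $r$, the functions $d_r$ are convex, with a common Lipschitz constant. Moreover, $\limsup_rd_r(x,y)\le d(x,y)$ for $x,y\ge0$.*

*Proof.* Let $0<s<X_*$. Keep only the lags with $\varepsilon l\ge s$ in the bound $\nu_r(\theta)\ge q\max\{A_r(\theta),A_r(1-\theta)\}$. Fatou's lemma gives $c_s>0$ such that, for large $r$,
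$$\nu_r(\theta)\ge c_se^{s|\theta-1/2|}\qquad\text{for all }\theta.\tag{5.2}$$
Since $A(\frac12)>2$, we can take $c_s>1$ when $s$ is small. Thus $\log\nu_r(\theta)\ge c(1+|\theta|)$, and $d_r$ is a supremum of linear functions with uniformly bounded coefficients.

Let $\theta_r$ nearly attain the supremum. Along a subsequence where $\theta_r$ converges, (5.1) bounds the upper limit by the first term in (1.2). Along a subsequence where $|\theta_r|\to\infty$, (5.2) bounds it by $|x-y|/s$, for every $s<X_*$. ∎

### 5.3 Moves

In this subsection the mesh is fixed. For use in Section 7, each edge is retained with probability $\pi\in(0,1]$, which multiplies the mean matrix by $\pi$. For distances we take $\pi=1$.

A triple $(\ell,\Delta,M)$ with $M>0$ is a *move* if a slot has, on average, more than $M$ descendants in generation $\ell$ that are slots displaced by $\Delta$. When moves are composed, lengths and displacements add, and the values of $M$ multiply. A move *into stubs* is defined in the same way, with stubs as descendants.

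**Lemma 5.4 (Existence of moves).**

1. *Let $\pi=1$, $x,y>0$, $\kappa>d_r(x,y)$ and $\zeta>0$. There is a move with $|\kappa\varepsilon\Delta/\ell-(y-x)|\le\zeta/2$ and $M=e^{\ell y/\kappa}$.*
2. *Let $\pi\nu_r(\frac12)>1$. There are moves with $M=2$ and each displacement $\Delta\in\{-1,0,1\}$. There is also a move into stubs with $M=2$ and $\Delta=0$.*

*Proof.* Fix $\theta$, and let $w=-(\log\nu_r)'(\theta)$. Normalize the weighted mean offspring measure by $\pi\nu_r(\theta)$ and by the right Perron eigenvector. This gives an irreducible aperiodic chain on $\{\text{stub},\text{slot}\}$ with bounded displacements, and the stationary mean of $\varepsilon\Delta$ per step is $w$.

By the law of large numbers, with probability bounded below, the chain is at a slot at time $\ell$ and its total displacement satisfies $\varepsilon\Delta=(w+o(1))\ell$. There are only $O(\ell)$ possible displacements. Undoing the weighting, we obtain moves with $\ell\to\infty$ and
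$$\varepsilon\Delta/\ell\to w,\qquad\ell^{-1}\log M\to\log(\pi\nu_r(\theta))+\theta w.\tag{5.3}$$

For part 1, let $\varphi(\theta)=\kappa\log\nu_r(\theta)+\theta(y-x)$. By the definition of $d_r$,
$$\varphi(\theta)\ge y+(\kappa-d_r(x,y))\log\nu_r(\theta).$$
By (5.2), $\varphi$ attains its minimum, and the minimum exceeds $y$. At a minimizer, $w=(y-x)/\kappa$. Now apply (5.3).

For part 2, we first show that two consecutive lags occur with positive probability when $r$ is large. Let $E$ be the union of the intervals $[l\varepsilon,(l+1)\varepsilon)$ over the lags that occur. If $E$ and $E+\varepsilon$ were disjoint, continuity of translations in $L^1$ would give
$$m(1-\eta)\le\int_Ee^{-t}\rho_1^0(t)\,dt\le m/2+o(1)\qquad(r\to\infty),$$
which is impossible.

So there is $l$ such that a stub can produce stubs displaced by $l$ or $l+1$, and a slot can produce slots displaced by $-l$ or $-l-1$. Each kind of particle can also produce the other. Hence every displacement is realized by some move, and by some move into stubs, with $M>0$.

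Now use (5.3) with $\theta=\frac12$, where $w=0$. Cancel the displacement $o(\ell)$ by $o(\ell)$ moves of displacement $\pm1$. This gives a move with $\Delta=0$ and $M>1$. Composing with enough copies of it proves the claim. ∎

**Lemma 5.5 (Performing a move).** *For each move $(\ell,\Delta,M)$ there are $c,C>0$ with the following property. Suppose that we hold $s$ unrevealed slots of level $h$, where $h$ is large and $h+C$ is below the level of individual $mn$. Suppose that $s$ plus the number of visited vertices within $C$ levels of $h$ is at most $cV_h$.*

*Then, with conditional probability at least $1-2e^{-cs}$, we find at least $Ms$ unrevealed slots of level $h+\Delta$. Their vertices are joined to those of the original slots by retained paths of length $\ell$ in $\mathcal G_n$. At most $Cs$ further vertices are visited, all within $C$ levels of $h$. The same holds for moves into stubs.*

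*Proof.* Explore $\ell$ generations. At each step, reject outcomes at random so that the acceptance probabilities are exactly those of the reference walk. Lemma 5.2 allows this when $c$ is small.

Call a step a *clash* if the partner belongs to a visited vertex. A clash may use up one waiting particle, which we then continue with fictitious independent offspring. In this way we construct $s$ independent copies of the reference walk, each of bounded size. By Hoeffding's inequality, there is $c'>0$ such that they have at least $(M+c')s$ descendants of the required kind, except with probability exponentially small in $s$.

Each clash spoils a bounded number of these descendants. There are $O(s)$ steps, and each is a clash with conditional probability $O(c)$. For small $c$, fewer than $c's$ descendants are spoiled, again except with exponentially small probability. ∎

### 5.4 Lineages

The *lineage* of $v$ is the path $v=v^0,v^1,\dots$, where $v^{j+1}$ contains the parent of the first individual of $v^j$. It ends at vertex $1$, and we put $v^j=1$ beyond its end. The next lemma prevents any vertex from being trapped among irregular edges.

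**Lemma 5.6 (Lineages).** *There is a constant $c_1$, depending only on the model, with the following property. Let $\delta\in(0,\frac12)$ and $k=\lceil\delta\log n\rceil$, and let $r$ be large depending on $\delta$. Then whp:*

1. *every vertex with $\sigma(v)\le2\delta\log n$ is within distance $c_1\delta\log n$ of vertex $1$;*
2. *for every $v\le n$ whose lineage has at least $k$ edges, at least half of the first $k$ edges are regular births;*
3. *$\sigma(u_n)-\sigma(u_n^k)\le c_1\delta\log n$, and likewise for $v_n$.*

*Proof.* Give each birth a mark $\psi\ge0$, determined by the noises up to and including the vertex of the parent. Suppose that, given the earlier vertices, the expected total mark of the births from a vertex is at most $\Psi$. Then, for $\beta>1$,
$$\mathbb E\sum_ve^{-\beta\sigma(v^j)}\prod_{\text{first }j\text{ edges}}\psi\ \le\ U(\beta)\Psi^j,\tag{5.4}$$
where the sum is over vertices whose lineage has at least $j$ edges. This follows by induction on $j$, since the summand for $v$ is determined by the noises of vertices older than $v$.

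Write $X$ for the age of the parent at a birth, and $S_j(v)$ for the sum of these ages over the first $j$ edges. Then $\sigma(v^j)+S_j(v)\le\sigma(v)$.

For part 1, take $\psi=e^{-\beta X}$, with $\beta$ so large that $A(\beta)\le1/e$. A vertex with $\sigma(v)\le2\delta\log n$ contributes at least $n^{-2\beta\delta}$ to (5.4). Taking $j=\lceil3\beta\delta\log n\rceil$ shows that whp no such vertex has a lineage of $j$ edges.

For part 2, take $\beta=2$. Let $\psi=e^{-X}$ for regular births and $\psi=e^{-X}/\eta$ for the others. The regular births carry an expected total $e^{-X}$ of at least $e^{-\varepsilon}A_r(1)=m(1-\eta)$, so we can take $\Psi=2m$. Whp $\sigma(n)\le\frac32\log n$, and an offending vertex then contributes at least $n^{-3}\eta^{-k/2}$. Its existence therefore has probability at most $o(1)+Cn^3(2m\sqrt\eta)^k$. This tends to $0$ when $\eta$ is small.

For part 3, assume $x>0$, and take $\beta=1+\delta$ and $\psi=e^{-\gamma X}$. A vertex $v\le\lceil n^x\rceil$ with $S_j(v)\ge c\delta\log n$ contributes at least $n^{-x-\delta+(1-\gamma)c\delta-o(1)}$. The sum of the bounds (5.4) over $j\le k$ is $n^{\delta\log A(\gamma)+o(1)}$. With $c=(2+\log A(\gamma))/(1-\gamma)$, there are whp only $o(n^x)$ such vertices. By (2.2), $\sigma(v)-\sigma(v^j)\le S_j(v)+o(\log n)$, which finishes the proof. ∎

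### 5.5 Connecting all pairs

Fix $\delta$, $k$ and $r$ as in Lemma 5.6. Let $J_u$ be the interval $[\sigma(u^k),\sigma(u)]$ divided by $\log n$. We prove that whp, for **all** $u,v\in[n]$,
$$\operatorname{dist}(u,v)\le\Big(\max_{x\in J_u,\ y\in J_v}d_r(x,y)+c_2\delta\Big)\log n,\tag{5.5}$$
where $c_2$ depends only on the model.

This implies Proposition 2.5. By Lemma 5.6(3), $J_{u_n}$ and $J_{v_n}$ lie within $c_1\delta+o(1)$ of $x$ and $y$. For the diameter, every $J_u$ lies in $[0,1+o(1)]$, and the convex function $d_r$ attains its maximum over $[0,1]^2$ at a corner. Now use Lemma 5.3, letting $r\to\infty$ and then $\delta\to0$.

To prove (5.5), condition on $\mathcal H$ and fix $u,v$. We describe an exploration that, for $n$ large depending only on $\mathcal H$, fails with conditional probability at most $n^{-3}$. If it does not fail, and parts 1 and 2 of Lemma 5.6 hold, it yields (5.5) for this pair. A union bound then finishes the proof.

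The *position* of level $h$ is $\varepsilon h/\log n$. At position $x$ we have $V_h=n^{x+o(1)}$. We omit rounding. A *seed* is a set of $(\log n)^4$ unrevealed slots of one level.

**Step 1: seeds.** Follow the lineage of $u$ for $k$ steps, revealing partners where needed. Stop if a vertex born by time $2\delta\log n$ is met. In that case, take as seed any slots of unvisited vertices at position $\delta$. By Lemma 5.6(1), they are within distance $k+2c_1\delta\log n$ of $u$.

Otherwise, by Lemma 5.6(2), we reveal the partners of at least $k/2$ slots. By Lemma 5.2, each leads to an unvisited sound vertex with conditional probability at least $q'=qA_r(1)/m$, and $q'\to1$ as $r\to\infty$. So we meet at least $k/4$ sound vertices, except with probability $2^k(1-q')^{k/4}$. Their second slots are unrevealed.

Next, given $s\ge k/4$ unrevealed slots, reveal all their partners. Except with probability $2^s(1-q')^{s/4}$, we find at least $3s/4$ new sound vertices. Since $m\ge2$, they give at least $3s/2$ new slots. For large $r$, both failure probabilities are at most $n^{-4}$.

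After $\Theta(\log\log n)$ rounds we hold at least $(\log n)^6$ slots. There are $O(\log n)$ levels, so one of them contains a seed. Each round lowers the levels, so the gap between this seed and the level of individual $mn$ tends to infinity.

In both cases, the seed is within distance $O(\delta\log n)$ of $u$, with a constant independent of $r$. Its position $x$ is at least $\delta-o(1)$ and within $\delta+o(1)$ of $J_u$. Only polylogarithmically many vertices have been visited.

Find a seed for $v$ in the same way, at position $y$. If at any time the exploration from one of $u,v$ meets a vertex visited from the other, we stop. The path found then already satisfies (5.5).

**Step 2: transport.** Fix the moves of Lemma 5.4(2), and then a small $\zeta<\delta/4$. Choose $x',y'\in\zeta\mathbb Z$ with $x-x'$ and $y-y'$ in $[\zeta,2\zeta)$. Put $\kappa=d_r(x',y')+\zeta$, and let $(\ell,\Delta,M)$ be the move of Lemma 5.4(1) for $x',y'$. Only finitely many moves arise in this way.

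Starting from the seed of $u$, apply Lemma 5.5 repeatedly, discarding surplus slots as follows.

* (a) Use moves of displacement $-1$ to reach position $x'$, keeping $(\log n)^4$ slots.
* (b) Apply $(\ell,\Delta,M)$ a total of $\kappa\log n/\ell$ times. After $j$ applications, keep $(\log n)^4e^{j\ell(y'-\zeta)/\kappa}$ slots.
* (c) Use moves of displacement $+1$ to reach the level $h$ of the seed of $v$, keeping the number of slots fixed.
* (d) Use moves of displacement $0$, the last one into stubs, until we hold $V_h/(\log n)^2$ stubs of level $h$.

We check the hypotheses of Lemma 5.5. After a fraction $t$ of stage (b), we hold $n^{t(y'-\zeta)+o(1)}$ slots. Our position is within $t\zeta/2+o(1)$ of $(1-t)x'+ty'$. It is therefore at most $1-\zeta/2+o(1)$, and it exceeds $t(y'-\zeta)$ by at least $\zeta/2-o(1)$.

So in every stage, the number of slots held at a level $h'$ is at most $V_{h'}/(\log n)^2$. There are $O(\log n)$ moves in total. Hence the number of visited vertices near the current level $h'$ is always $O(V_{h'}/\log n)$, as required. Each move fails with probability at most $2e^{-c(\log n)^4}$.

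Stage (b) has length $\kappa\log n$. The other stages have total length at most $C_r\zeta\log n$, where $C_r$ does not depend on $\zeta$. For small $\zeta$, the total length is at most $(d_r(x,y)+\delta)\log n$.

**Step 3: closing the path.** Reveal the partners of the seed of $v$. Until a success, each is one of our stubs with conditional probability at least $1/(2m(\log n)^2)$. So all of them miss with probability at most $e^{-(\log n)^2/(2m)}$.

Adding the lengths from the three steps and using the common Lipschitz constant of the $d_r$ gives (5.5). ∎

## 6. Proofs of Corollaries 1.4–1.7

### 6.1 Checking the regularity condition

Let $F(k,t)=f(k)g(t)$, and condition on $f$. Suppose that $f(0)>0$ and $0\le f(k+1)-f(k)\le K$; if $f(0)=0$, there are no births. Extend $g$ and $G$ by zero to negative times.

Let $H_1,H_2$ be the first two factorial moment densities of the birth process with rates $f(k)$. By a time change,
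$$\mathbb E\lambda(t)=g(t)H_1(G(t)),\qquad\mathbb E\lambda(s)\lambda^s(t)=g(s)g(t)H_2(G(s),G(t)).$$
The density for the births of this process in $[0,T]$ to be exactly $t_1<\dots<t_j$ is
$$f(0)\cdots f(j-1)\exp\Big(-f(j)T+\sum_{i\le j}(f(i)-f(i-1))t_i\Big).$$
Its logarithm is $K$-Lipschitz in each point. Integrating out the other points shows that $\log H_1$ and $\log H_2$ are $K$-Lipschitz in each variable.

Trajectories driven by the same atoms merge when they meet, so they never cross. Let $s\le t$. A trajectory with a birth forced within $\varepsilon$ of $s$ stays below the trajectory started from $\xi(s+\varepsilon)+1$ at age $\max\{s-\varepsilon,0\}$. Given $\xi(s+\varepsilon)=k$, the latter uses only atoms with third coordinate above $k$, which are independent of this event.

Let $g_\varepsilon(t)=\sup_{|t'-t|\le\varepsilon}g(t')$. Since $f$ is nondecreasing,
$$\begin{aligned}\mathbb E\sup\lambda(s')\lambda^{s'}(t')&\le g_\varepsilon(s)g_\varepsilon(t)\,H_2\big(G(s+\varepsilon),\,G(s+\varepsilon)+G(t+\varepsilon)-G(s-\varepsilon)\big)\\&\le e^{4K\|g\|_\infty\varepsilon}\,g_\varepsilon(s)g_\varepsilon(t)\,H_2(G(s),G(t)).\end{aligned}\tag{6.1}$$
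Likewise, $\mathbb E\sup\lambda(t')\le e^{K\|g\|_\infty\varepsilon}g_\varepsilon(t)H_1(G(t))$.

For large $t$ we have $g_\varepsilon(t)=g(t-\varepsilon)$. Hence, for every positive $\phi$ with Lipschitz logarithm,
$$\int g_\varepsilon\phi\le C\int g\phi,\tag{6.2}$$
where $C$ depends only on $g$, $\varepsilon$ and the Lipschitz constant.

If $K$ is deterministic, apply (6.2) in each variable and average over $f$. This gives $A^\varepsilon(\theta)\le C_\theta A(\theta)$ and $B^\varepsilon(\theta)\le C_\theta B(\theta)$. So Condition 2.2 holds.

### 6.2 The four models

*Proof of Corollary 1.5.* Given $Q$, the process $\Xi$ is a mixed Poisson process with intensity $\Gamma e^t$, where $\Gamma$ is Gamma distributed with shape $Q$. Therefore
$$\rho^0_1(t)=\mathbb EQ\,e^t,\qquad\rho^0_2(s,t)=\mathbb E[Q(Q+1)]\,e^{s+t},\qquad\alpha=1+\mathbb EQ/m .$$
Integration gives the stated $\nu$. For $\gamma\in(1,\alpha)$, the second moment of $\sum_ke^{-\gamma X_k}$ given $Q$ is $O(Q+Q^2)$, which gives Condition 2.1. Condition 2.2 was just checked, and (1.3) applies. ∎

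*Proof of Corollary 1.4.* Condition 2.2 was checked in Section 6.1. Since $\rho_1^0\ge cg$, the assumption on $g$ allows us to apply (1.3).

For deterministic $f$ and $g\equiv1$, the increments of $(X_k)$ are independent exponentials with rates $f(0),f(1),\dots$. This gives the two formulas. If $f(k)=o(k)$, then $f$ lies below affine functions of arbitrarily small slope. Comparison with these shows that $\sum_ke^{-\beta X_k}$ has a finite second moment for every $\beta>0$. Its mean tends to $\infty$ as $\beta\downarrow0$. So $\alpha$ exists and $\nu<\infty$. ∎

*Proof of Corollary 1.6.* Given $Y$, we have $K=Y$, $H_1(s)=QYe^{Ys}$ and $H_2(s,t)=Q(Q+1)Y^2e^{Y(s+t)}$. The mean total number of births is $QG(\infty)/(\vartheta-G(\infty))>m$, so $\alpha$ exists. Given $Y$, the second moment of this total is $O(e^{2YG(\infty)})$. Hence Condition 2.1 holds for $p>1$ close to $1$.

Let $\vartheta>2G(\infty)$, and let $\varepsilon$ be small. Averaging the bounds of Section 6.1 over $Y$ gives $\rho_1^\varepsilon\le Cg_\varepsilon$ and $\rho_2^\varepsilon(s,t)\le Cg_\varepsilon(s)g_\varepsilon(t)$. Also $\rho_1^0\ge cg$ and $\rho_2^0(s,t)\ge cg(s)g(t)$ for $s\neq t$. So $\nu<\infty$, and (6.2) gives Condition 2.2.

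If $\vartheta<2G(\infty)$, then $\rho_2^0(s,t)=\infty$ for large $s\ne t$. Thus $\nu=\infty$. Since also $X_*=\infty$, we get $d\equiv0$. ∎

*Proof of Corollary 1.7.* Here $\Xi$ is a Poisson process. For $-b<\theta<1+b$, we have $A(\theta)=m(1+b)/(\theta+b)$ and $B(\theta)=A(\theta)A(1-\theta)$. Substitute $\theta+b=(1+2b)z$ with $z\in(0,1)$. Then $\nu(\theta)=c_b\nu_0(z)$, where
$$c_b=\frac{1+b}{1+2b},\qquad\nu_0(z)=m\,\frac{1+\sqrt{1-4z(1-z)/m}}{2z(1-z)} .$$
Hence $d(0,1)>d(1,1)$ if and only if, for some $z\in(0,\frac12)$,
$$\big(b(1-2z)-z\big)\log\big(c_b\nu_0(\tfrac12)\big)>\log\big(\nu_0(z)/\nu_0(\tfrac12)\big).\tag{6.3}$$

The right side is nonnegative and does not depend on $b$. We have $c_b\nu_0(\frac12)>e$. So, where the left side is positive, its logarithmic derivative in $b$ is at least $1/b-1/((1+b)(1+2b))>0$. The set of $b$ for which (6.3) has a solution is therefore open and closed upwards.

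This set contains all large $b$, as we see by taking $z=\frac14$. It excludes small $b$: a solution needs $z<b$, and then the right side is large while the left side is $O(b)$. ∎

## 7. Percolation: proof of Theorem 1.3

**The subcritical case.** Let $\pi\nu<1$. Apply Proposition 2.4 with $\theta=\frac12$ and $\pi\nu'<1$. Fix $\delta>0$ and $u\ge\delta n$. On $\mathcal E_n$, for each fixed $j$, the expected number of retained paths of length $j$ from $u$ that avoid $O$ is at most
$$C(\pi\nu')^j\sum_{v\le n}(uv)^{-1/2}\le2C\delta^{-1/2}(\pi\nu')^j.$$
The expected number that first reach $O$ at step $j$ is $o(1)$.

Fix $k$ and $s$, and suppose that the component of $u$ has more than $s$ vertices. Then a retained path from $u$ reaches $O$ within $k$ steps, or one of length $k$ avoids $O$, or at least $s$ shorter ones avoid $O$. This has probability at most $o(1)+C_\delta((\pi\nu')^k+1/s)$. So the component size of a uniform vertex is tight, and the largest component has size $o_{\mathbb P}(n)$.

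**The supercritical case.** Let $\pi\nu>1$. By (5.1), we can fix a mesh with $\pi\nu_r(\frac12)>1$. Take a move with $\Delta=0$ and $M=2$ from Lemma 5.4(2). Let $h$ be a large fixed number of levels below the level of individual $mn$. Then $V_h\ge c'n$ for large $n$, with $c'>0$ deterministic.

With $c$ as in Lemma 5.5, choose $s_0$ such that $\sum_{j\ge0}2e^{-c2^js_0}\le\frac12$. Start from one slot of an unvisited vertex of level $h$. With probability bounded below, a bounded number of generations yields $s_0$ slots of level $h$. Indeed, the reference walk does so with positive probability, and a clash has probability $o(1)$. Repeated doubling then yields $\log n$ slots with conditional probability at least $\frac12$.

Each such attempt visits $O(\log n)$ vertices, so whp one of $\log n$ attempts succeeds. By Lemma 5.5, the doubling then continues whp until we hold a fixed positive fraction of $V_h$ slots. Their vertices all lie in one retained component. ∎
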